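\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\title{On primitive $3$-generated axial algebras of Jordan type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorshkov and Staroletov proved that an axial algebra of Jordan type $\eta$ generated by three primitive axes is spanned by nine monomials. Their theorem also describes the eigenspaces of a generating axis and gives relations between the projections of the generators when $\eta\neq\frac12$. We give a short self-contained proof of the whole theorem. For each generator, the span of the nine monomials has a spanning set which is permuted by the corresponding Miyamoto involution. This invariance forces the span to be a subalgebra, and the same permutation gives the eigenspaces. The dimension bound is obtained with no multiplication table, no Frobenius form, and no axes other than the three generators.
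\end{abstract}

{\bf keywords:} axial algebra, Jordan type, primitive axis, Miyamoto involution

\section{Introduction}

Axial algebras, defined by Hall, Rehren, and Shpectorov \cite{HRS2015}, are commutative algebras generated by idempotents whose eigenspaces multiply according to prescribed fusion rules. For algebras of Jordan type $\eta$, introduced in \cite{HRS}, the eigenvalues are $1$, $0$, and $\eta$, and the rules are modelled on the Peirce decomposition. The main examples are Jordan algebras generated by idempotents and Matsuo algebras of $3$-transposition groups.

Two primitive axes of Jordan type generate an algebra of dimension at most three \cite{HRS}. The case of three axes was settled by Gorshkov and Staroletov, whose main result \cite[Theorem~1]{GS} is stated below. For a primitive axis $a$ of an algebra $A$, we write $A_\lambda(a)$ for the $\lambda$-eigenspace of multiplication by $a$, and $\varphi_a(x)a$ for the component of $x$ in $A_1(a)$. Angle brackets denote the linear span.

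\begin{theorem}[Gorshkov--Staroletov]\label{thm:1}
Let $\mathbb{F}$ be a field with $\operatorname{char}\mathbb{F}\neq2$, let $\eta\in\mathbb{F}\setminus\{0,1\}$, and let $A$ be an axial $\mathbb{F}$-algebra of Jordan type $\eta$ generated by primitive axes $a$, $b$, $c$. Then
$$A=\langle a,\ b,\ c,\ ab,\ bc,\ ac,\ (ab)c,\ (ac)b,\ (bc)a\rangle,$$
so that $\dim A\leq9$. With $\alpha=\varphi_a(b)$, $\beta=\varphi_b(c)$, $\gamma=\varphi_c(a)$, and $\psi=\varphi_a(bc)$, the following hold.
\begin{enumerate}[(i)]
\item The space $A_0(a)$ is spanned by
\begin{gather*}
ab-\alpha(1-\eta)a-\eta b,\qquad ac-\gamma(1-\eta)a-\eta c,\qquad a(bc)-\eta bc-\psi(1-\eta)a,\\
b(ac)+c(ab)-\eta bc-\eta\alpha c-\eta\gamma b-(2\alpha\gamma+\eta\psi-4\eta\alpha\gamma)a.
\end{gather*}
\item The space $A_\eta(a)$ is spanned by
$$ab-\alpha a,\qquad ac-\gamma a,\qquad a(bc)-\psi a,\qquad b(ac)-c(ab).$$
\item If $\eta\neq\frac12$, then
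$$\alpha(\beta-\gamma)(\eta-2\alpha)=\beta(\gamma-\alpha)(\eta-2\beta)=\gamma(\alpha-\beta)(\eta-2\gamma)=0.$$
\end{enumerate}
\end{theorem}

The original proof treats the pairwise products of the nine monomials case by case, using the Seress lemma and the Frobenius form of \cite{HSS}. The shortest earlier route to the dimension bound known to us is due to De Medts, Rowen, and Segev \cite{DRS}. It is a by-product of their work on four generators, and is reviewed by Rowen \cite[Section~3.2]{Ro}. It starts from the fact that $A$ is spanned by the closure of the generators under the Miyamoto involutions $\tau_x$ \cite[Corollary~1.2]{HRS}. Words in these involutions are then shortened by rewriting rules. The rules come from a relation between $\tau_x(y)$ and $\tau_y(x)$ together with the formula $\tau_{\tau_x(y)}=\tau_x\tau_y\tau_x$. Afanasev \cite{Af} carried out this method for a more general fusion law and also found the eigenspaces, in terms of another spanning set.

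The idea of replacing multiplication by Miyamoto involutions is taken from \cite{DRS}, but we need neither the closure of the generators nor any rewriting rules. Write $x'$ for $\tau_a(x)$. Our starting point is that the span of the nine monomials equals
$$\langle a;\quad b,\ b';\quad c,\ c';\quad bc,\ b'c';\quad b'c,\ bc'\rangle.$$
It is therefore invariant under $\tau_a$ and, by symmetry, under $\tau_b$ and $\tau_c$. The elements whose multiplication preserves this span inherit the invariance, and it follows at once that the span is a subalgebra. The four displayed pairs then give the four vectors in each of (i) and (ii), while (iii) is a statement about two axes. No result is used without proof.

The paper \cite{GS} also contains a multiplication table for $\eta=\frac12$ and a study of the algebras it defines. These results are separate from Theorem~\ref{thm:1} and are not reproved here.

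Section~\ref{sec:2} contains the definitions and three elementary lemmas. Theorem~\ref{thm:1} is proved in Section~\ref{sec:3}.

\section{Preliminaries}\label{sec:2}

Throughout, $\mathbb{F}$ and $\eta$ are as in Theorem~\ref{thm:1}, and $A$ is a commutative, not necessarily associative, $\mathbb{F}$-algebra.

\subsection{Axes and Miyamoto involutions}

\begin{defi}
A non-zero idempotent $a\in A$ is a primitive axis of Jordan type $\eta$ if the eigenspaces $A_\lambda=A_\lambda(a)$ satisfy $A=A_1\oplus A_0\oplus A_\eta$, $A_1=\langle a\rangle$, and
$$A_0A_0\subseteq A_0,\qquad A_0A_\eta\subseteq A_\eta,\qquad A_\eta A_\eta\subseteq A_1+A_0.$$
An algebra generated by such elements is a primitive axial algebra of Jordan type $\eta$.
\end{defi}

Fix a primitive axis $a$. Every $x\in A$ can be written uniquely as
$$x=\varphi_a(x)a+x_0+x_\eta,\qquad x_0\in A_0(a),\quad x_\eta\in A_\eta(a).$$
The fusion rules show that $A$ is $\mathbb{Z}/2$-graded, with even part $A_1(a)+A_0(a)$ and odd part $A_\eta(a)$. Hence the map
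$$\tau_a\colon x\mapsto x'=\varphi_a(x)a+x_0-x_\eta$$
is an automorphism of $A$ which fixes $a$ and satisfies $\tau_a^2=1$. It is called the {\it Miyamoto involution} of $a$. The symbols $x'$, $x_0$, and $x_\eta$ will always refer to the axis named $a$.

The following formulas are well known; see \cite[Lemma~3.3]{HSS} and \cite[Section~2]{GS}.

\begin{lem}\label{l:basic}
For every $x\in A$ we have
\begin{gather}
ax-\varphi_a(x)a=\eta x_\eta=\tfrac{\eta}{2}(x-x'),\label{e:eta}\\
ax-(1-\eta)\varphi_a(x)a-\eta x=-\eta x_0,\label{e:zero}\\
\langle a,x,ax\rangle=\langle a,x,x'\rangle.\label{e:span}
\end{gather}
In particular, a subspace containing $a$ is closed under multiplication by $a$ if and only if it is invariant under $\tau_a$.
\end{lem}

\begin{proof}
The first two formulas follow from $ax=\varphi_a(x)a+\eta x_\eta$. The third follows from the first, since $\eta\neq0$.
\end{proof}

\subsection{Projections}

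The next two lemmas are needed for claims (i)--(iii) of the theorem, but not for the dimension bound.

\begin{lem}\label{l:prod}
For all $x,y\in A$ we have
\begin{gather}
y(ax)=\varphi_a(x)\,ay+\tfrac{\eta}{2}(xy-x'y),\label{e:prod}\\
\varphi_a(x'y)=2\varphi_a(x)\varphi_a(y)-\varphi_a(xy).\label{e:phi}
\end{gather}
\end{lem}

\begin{proof}
Multiplying \eqref{e:eta} by $y$ gives \eqref{e:prod}. For \eqref{e:phi}, apply $\varphi_a$ to the equality $xy+x'y=2\varphi_a(x)\,ay+2x_0y$. Here $\varphi_a(ay)=\varphi_a(y)$, and $x_0y\in A_0(a)+A_\eta(a)$ by the fusion rules.
\end{proof}

The following facts are part of the classification of $2$-generated algebras in \cite{HRS}. We include a direct proof.

\begin{lem}\label{l:two}
Let $a$ and $b$ be primitive axes of Jordan type $\eta$, and let $\alpha=\varphi_a(b)$. Then $\varphi_b(a)=\alpha$. If $\eta\neq\frac12$, then also $\alpha(\eta-2\alpha)(a-b)=0$.
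\end{lem}

\begin{proof}
Put $\delta=\varphi_b(a)$. Formula \eqref{e:zero} for the axis $b$ shows that $b$ annihilates $ab-(1-\eta)\delta b-\eta a$, so $b(ab)=(1-\eta)\delta b+\eta ab$. On the other hand, $b(ab)=\alpha ab+\frac{\eta}{2}(b-b'b)$ by \eqref{e:prod}. Thus
\begin{equation}\label{e:two}
(\alpha-\eta)ab+\big(\tfrac{\eta}{2}-(1-\eta)\delta\big)b=\tfrac{\eta}{2}\,b'b.
\end{equation}
Apply $\varphi_a$ to \eqref{e:two}. Since $\varphi_a(b'b)=2\alpha^2-\alpha$ by \eqref{e:phi}, we get $(1-\eta)\alpha(\alpha-\delta)=0$. Hence $\alpha(\alpha-\delta)=0$, and by symmetry $\delta(\delta-\alpha)=0$. Adding these gives $(\alpha-\delta)^2=0$, so $\delta=\alpha$.

The element $b'b$ is fixed by $\tau_a$, so its $\eta$-component is zero. The $\eta$-component of \eqref{e:two} therefore reads
$$0=\big((\alpha-\eta)\eta+\tfrac{\eta}{2}-(1-\eta)\alpha\big)b_\eta=\big(\eta-\tfrac12\big)(2\alpha-\eta)\,b_\eta.$$
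If $\eta\neq\frac12$ and $\eta\neq2\alpha$, then $b_\eta=0$, that is, $ab=\alpha a$. By symmetry $ab=\alpha b$, and so $\alpha(a-b)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:3}

Let $A$, $a$, $b$, $c$ and $\alpha$, $\beta$, $\gamma$, $\psi$ be as in the theorem, and put
$$B=\langle a,\ b,\ c,\ ab,\ bc,\ ac,\ (ab)c,\ (ac)b,\ (bc)a\rangle.$$
Note that this definition is symmetric in $a$, $b$, and $c$. We first prove that $A=B$ and then deduce (i)--(iii).

\begin{lem}\label{l:perm}
We have $B=\langle a;\ b,b';\ c,c';\ bc,b'c';\ b'c,bc'\rangle$. Moreover, $B$ is invariant under $\tau_a$, $\tau_b$, and $\tau_c$.
\end{lem}

\begin{proof}
Apply \eqref{e:span} to $x=b$, $c$, and $bc$. Since $(bc)'=b'c'$, we obtain
$$\langle a,b,c,bc,\ ab,\ ac,\ a(bc)\rangle=\langle a,b,c,bc,\ b',\ c',\ b'c'\rangle.$$
Call this subspace $C$. Multiplying $\langle a,b,ab\rangle=\langle a,b,b'\rangle$ by $c$, we see that $(ab)c$ and $b'c$ have the same span modulo $\langle ac,bc\rangle\subseteq C$. Likewise, $(ac)b$ and $bc'$ have the same span modulo $C$. This proves the first claim.

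The automorphism $\tau_a$ fixes $a$ and interchanges the two elements in each of the four pairs, so it preserves $B$. By symmetry, so do $\tau_b$ and $\tau_c$.
\end{proof}

\begin{prop}\label{p:span}
We have $A=B$.
\end{prop}

\begin{proof}
Consider the subspace $M=\{x\in A\mid xB\subseteq B\}$. By Lemmas~\ref{l:basic} and~\ref{l:perm}, it contains $a$, $b$, and $c$. If $x\in M$ and $\tau\in\{\tau_a,\tau_b,\tau_c\}$, then
$$\tau(x)B=\tau(x)\tau(B)=\tau(xB)\subseteq B,$$
so $M$ is invariant under $\tau$. By Lemma~\ref{l:basic} again, $M$ is closed under multiplication by $a$, $b$, and $c$. Hence $M$ contains all nine monomials, that is, $BB\subseteq B$. Thus $B$ is a subalgebra containing the generators of $A$.
\end{proof}

\begin{proof}[Proof of (i) and (ii)]
Put $d=b'c$, so that $d'=bc'$. By Lemma~\ref{l:perm} and Proposition~\ref{p:span}, $A$ is spanned by $a$ together with $b$, $c$, $bc$, $d$ and their images under $\tau_a$. Projecting onto the eigenspaces, we get
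\begin{equation}\label{e:eig}
A_\lambda(a)=\langle b_\lambda,\ c_\lambda,\ (bc)_\lambda,\ d_\lambda\rangle\qquad\text{for }\lambda=0,\eta.
\end{equation}
We have $\varphi_a(c)=\gamma$ by Lemma~\ref{l:two}. So by \eqref{e:zero} the first three vectors in (i) are $-\eta b_0$, $-\eta c_0$, $-\eta(bc)_0$, and by \eqref{e:eta} the first three vectors in (ii) are $\eta b_\eta$, $\eta c_\eta$, $\eta(bc)_\eta$.

For the fourth vectors, Lemma~\ref{l:prod} gives
$$b(ac)=\gamma ab+\tfrac{\eta}{2}(bc-d'),\qquad c(ab)=\alpha ac+\tfrac{\eta}{2}(bc-d),\qquad\varphi_a(d)=2\alpha\gamma-\psi.$$
Taking the difference and the sum of the first two equalities, and using \eqref{e:eta} and \eqref{e:zero}, we find
$$b(ac)-c(ab)=\gamma ab-\alpha ac+\tfrac{\eta}{2}(d-d')=\eta(\gamma b_\eta-\alpha c_\eta+d_\eta)$$
and
\begin{align*}
b(ac)+c(ab)&-\eta bc-\eta\alpha c-\eta\gamma b\\
&=\gamma(ab-\eta b)+\alpha(ac-\eta c)-\tfrac{\eta}{2}(d+d')\\
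&=\big(2(1-\eta)\alpha\gamma-\eta(2\alpha\gamma-\psi)\big)a-\eta(\gamma b_0+\alpha c_0+d_0).
\end{align*}
The coefficient of $a$ is $2\alpha\gamma+\eta\psi-4\eta\alpha\gamma$, so the fourth vector in (i) equals $-\eta(\gamma b_0+\alpha c_0+d_0)$. Since $\eta\neq0$, both claims now follow from \eqref{e:eig}.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\eta\neq\frac12$. Lemma~\ref{l:two} gives $\alpha(\eta-2\alpha)(a-b)=0$ and $\varphi_c(b)=\beta$. Applying $\varphi_c$ to the first equality, we obtain $\alpha(\eta-2\alpha)(\gamma-\beta)=0$. The other two relations follow by permuting $a$, $b$, $c$ cyclically. This completes the proof of Theorem~\ref{thm:1}.
\end{proof}

\begin{rem}
Lemma~\ref{l:perm} and Proposition~\ref{p:span} use only that each generator is fixed by an automorphism of order at most two satisfying \eqref{e:span}. Such an automorphism exists whenever $A=\langle a\rangle\oplus A_\mu(a)\oplus A_\nu(a)$ for an idempotent $a$ and distinct $1,\mu,\nu$, and $A$ is $\mathbb{Z}/2$-graded with even part $\langle a\rangle+A_\mu(a)$ and odd part $A_\nu(a)$. Indeed, for the grading automorphism both sides of \eqref{e:span} equal $\langle a,x_\mu,x_\nu\rangle$. So the same proof gives the bound $\dim A\leq9$ of \cite{Af}, without the assumption made there that $\varphi_x(y)=\varphi_y(x)$ for primitive axes $x$ and $y$.
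\end{rem}

\end{document}
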